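\documentclass[a4paper,centertags,oneside,11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.4cm,right=2.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\db}{\overline\partial_b}
\newcommand{\tB}{\widetilde\Box}
\newcommand{\tD}{\widetilde D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\STr}{STr}

\begin{document}
\title[Heat kernel asymptotics for CR manifolds with $S^1$ action]
{A short proof of the heat kernel asymptotics\\ for CR manifolds with $S^1$ action}
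\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng, Hsiao and Tsai expanded the heat kernel of a Fourier component of the
Kohn Laplacian on a CR manifold with a locally free $S^1$ action, with a Gaussian
error in the distance to the singular strata. We deduce this theorem in under two
pages from the classical expansion for one elliptic operator on the same manifold.
On the diagonal the kernel factors into a bounded term, which records the isotropy,
and a term with an ordinary expansion. No local trivializations, patching or
successive approximation are needed. On the principal stratum we obtain the
estimate exactly as it was stated. On the singular strata the original statement
fails, as a flat example shows, and we prove a corrected one. The same formula
gives the local index theorem, with its contributions from the strata, and the
expansion of the trace integrals.
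\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the results}

\subsection{Introduction and Motivation}

Let $X$ be a compact CR manifold of dimension $2n+1$. Its Kohn Laplacian is not
elliptic, and its Kohn--Rossi cohomology may have infinite dimension. If $X$
carries a transversal CR $S^1$ action, both difficulties disappear on each Fourier
component. For a free action the $m$-th component is a Dolbeault complex on the
manifold $X/S^1$, and its heat kernel has the usual expansion. For a locally free
action the leading coefficient can jump at the short orbits, and then no expansion
with $t$-independent coefficients is uniform on $X$.

The main theorem of Cheng, Hsiao and Tsai \cite[Theorem 1.3]{CHT} supplies a
uniform expansion. Its coefficients depend on $t$, and on each stratum they differ
from $t$-independent ones by a Gaussian. The proof patches together local Kodaira
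heat kernels on Baouendi--Rothschild--Treves (BRT) charts, passes to an adjoint
equation, and removes the error by successive approximation. The same scheme is
used for $\C^*$ actions in \cite{CHT24}. Another route is to build the heat kernel
of the orbifold $X/S^1$ from its charts \cite{Du,Ma,DGGW} and lift it to $X$, as in
\cite{LT}. In both cases a heat kernel has to be constructed.

\begin{que}
Can the theorem be read off from the classical heat expansion on the closed
manifold $X$, with no further construction?
\end{que}

We show that it can. The first step is old. Adding a Casimir operator makes a
transversally elliptic Laplacian elliptic, and the heat kernel on an isotypic
component is then a group average of an ordinary heat kernel. This goes back to
Atiyah \cite{A} and Br\"uning--Heintze \cite{BH78,BH84}, and the resulting formula
appears in Br\"uning--Kamber--Richardson \cite{BKR}. Richardson \cite{Ri} used a
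group average to obtain pointwise, non-uniform expansions on Riemannian
foliations. In \cite{CHT} the ellipticity of $\Box_b-T^2$ is used for Hodge theory,
but not for the expansion. What we add is a short passage from the average to the
uniform statement. It consists of an estimate along orbits (Lemma~\ref{l:gauss})
and the factorization \eqref{e:factor}.

\subsection{Main theorems}

\subsubsection{Background}
Let $(X,T^{1,0}X)$ be compact and connected, with a transversal CR locally free
$S^1$ action $g_\theta x=e^{-i\theta}\circ x$ generated by the vector field $T$.
Let $\omega_0$ be the real $1$-form with $\omega_0(T)=1$ that annihilates
$T^{1,0}X$, and put $HX=\ker\omega_0$. Fix an invariant Riemannian metric for which
$|T|=1$, $T\perp HX$, and the complex structure of $HX$ is orthogonal. Write $d$
for its distance. Let $E$ be a CR vector bundle to which the action lifts, with an
invariant Hermitian metric, and put $F=T^{*0,\bullet}X\otimes E$. No
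pseudoconvexity is assumed.

Fix $m\in\Z$ and set
\[
\gamma_\theta(x)=e^{im\theta}g_\theta^*:F_{g_\theta x}\to F_x,\qquad
\Omega_m=\{u\in C^\infty(X,F);\ Tu=-imu\}.
\]
For an invariant $A\in C^\infty(X,\End F)$ let $\tD=\db+\db^*+A$ and
$\tB_b=\tD^*\tD$. This covers the Kohn Laplacian and the $\mathrm{Spin}^c$ Kohn
Laplacian of \cite{CHT}. Let $\tB_{b,m}$ be the restriction of $\tB_b$ to
$\Omega_m$. We extend its heat operator by zero on $\Omega_m^\perp$ and write
\[
K_m(t,x)=e^{-t\tB_{b,m}}(x,x)\in\End F_x .
\]

Let $2\pi/p_1>\dots>2\pi/p_k$ be the periods of the orbits. Let $X_{p_r}$ be the set
of points of period $2\pi/p_r$, and $X^r_\sing=\bigcup_{j>r}X_{p_j}$. The stratum
$X_{p_r}$ is open in the compact submanifold $Y_r$ of fixed points of
$g_{2\pi/p_r}$. The principal stratum $X_{p_1}$ is dense, so $Y_1=X$. Fix any
$0<\zeta\le\pi/p_k$, so that the intervals below are nonempty, and put
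\[
\hat d_r(x)=\inf\Big\{d(x,g_\theta x);\ \zeta\le\theta\le\frac{2\pi}{p_r}-\zeta\Big\},
\qquad
\Pi_r=\sum_{j=0}^{p_r-1}\gamma_{2\pi j/p_r}\in C^\infty(Y_r,\End F).
\]
The function $\hat d_r$ is the $\hat d(\cdot,X^r_\sing)$ of \cite{CHT}. Where
$g_{2\pi/p_r}$ acts trivially on the fiber, $\Pi_r$ is the scalar
\begin{equation}\label{e:scalar}
\sum_{j=0}^{p_r-1}e^{2\pi ijm/p_r}.
\end{equation}

\subsubsection{Asymptotic expansion of the heat kernel}

\begin{thm}\label{t:main}
There are $\alpha_s\in C^\infty(X,\End F)$ and bounded
$a_s\in C^\infty(\R_+\times X,\End F)$, $s=n,n-1,\dots$, with
$\alpha_n=(2\pi)^{-n-1}\Id$ and the following properties.

{\rm i)} For all $J,\ell\ge0$ and $0<t\le1$ we have
$\|a_s(t,\cdot)\|_{C^\ell(X)}\le Ct^{-\ell/2}$ and
\begin{equation}\label{e:exp}
\Big\|K_m(t,\cdot)-\sum_{j=0}^Jt^{-n+j}a_{n-j}(t,\cdot)\Big\|_{C^\ell(X)}
\le Ct^{-n+J+1-\ell/2}.
\end{equation}

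{\rm ii)} For $r=1,\dots,k$ and every differential operator $P_\ell$ of order at
most $\ell$ on $Y_r$,
\begin{equation}\label{e:main}
\big|P_\ell\big(a_s(t,x)-\Pi_r(x)\alpha_s(x)\big)\big|
\le Ct^{-\ell/2}e^{-\hat d_r(x)^2/8t},\qquad x\in Y_r,\ 0<t\le1.
\end{equation}
If $r=1$ or $\ell=0$, this holds for all $t>0$.

The constants $C$ are independent of $t$ and $x$.
\end{thm}

Adding the two estimates gives the counterpart of \cite[Corollary 1.4]{CHT}.

\begin{cor}
For $x\in Y_r$, $0<t\le1$ and $J\ge0$,
\[
\Big|P_\ell\Big(K_m(t,x)-\Pi_r(x)\sum_{j=0}^Jt^{-n+j}\alpha_{n-j}(x)\Big)\Big|
\le Ct^{-n-\ell/2}\big(t^{J+1}+e^{-\hat d_r(x)^2/8t}\big).
\]
\end{cor}

\begin{rem}\label{r:compare}
Under the convention of \cite{CHT}, $g_{2\pi/p_1}$ acts trivially on $E$. It is the
identity of $X$, so $\Pi_1$ equals \eqref{e:scalar}. Thus the global expansion and
the estimate for $r=1$ are exactly those of \cite[Theorem 1.3]{CHT}.

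For $r\ge2$ that theorem has the scalar \eqref{e:scalar} in place of $\Pi_r$,
allows derivatives normal to the stratum, and allows all $t>0$ when $\ell>0$. We
do not prove these three assertions, because each of them is false: see a), b) and
c) in Section~\ref{s:ex}.
\end{rem}

\begin{rem}
For $r<k$ one may replace $\hat d_r(x)$ by a constant times $d(x,X^r_\sing)$
(Proposition~\ref{p:dist}). This comparison is proved in \cite[Theorem 6.7]{CHT}
for strongly pseudoconvex $X$, and is expected there in general.
\end{rem}

The other two topics of \cite{CHT} also follow quickly. They play no part in the
proof of Theorem~\ref{t:main}.

\subsubsection{A local index theorem}
Let $\mathcal F$ be the finite set of pairs $(\tau,M)$, where $\tau\in\R/2\pi\Z$ and
$M$ is a component of the fixed point set of $g_\tau$. The field $T$ is tangent to
$M$, and $dg_\tau$ is complex linear on $HX$. So the normal bundle $\mathcal N$ of
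$M$ is a complex subbundle of $HX$, and the codimension $e_M$ is even.

Call a form \emph{basic} if it is invariant and annihilated by contraction with
$T$. Call an invariant connection \emph{rigid} if $\nabla_T=T$. Its curvature $R$ is
then basic. With rigid Hermitian connections on $T^{1,0}X$ and $E$, define the
basic form
\[
I_{\tau,M}=\frac{\mathrm{Td}(T^{1,0}M)\wedge
\Tr_E\big(\gamma_\tau e^{\frac i{2\pi}R^E}\big)\wedge e^{-m\frac{d\omega_0}{2\pi}}}
{\det_{\C}\big(1-dg_\tau\,e^{-\frac i{2\pi}R^{\mathcal N}}\big)}
\quad\text{on }M.
\]
Write $H^j_{b,m}(X,E)$ for the cohomology of $\db$ on $\Omega_m$.

\begin{thm}\label{t:index}
Let $\tD$ be the CR $\mathrm{Spin}^c$ Dirac operator, recalled in
Section~\ref{s:index}. There are basic forms $\hat I_{\tau,M}$, differing from
$I_{\tau,M}$ by differentials of basic forms, such that
\begin{gather}
\STr\alpha_s=0\quad(s>0),\qquad
\STr\alpha_0\,dv_X=\frac1{2\pi}\big[\hat I_{0,X}\wedge\omega_0\big]_{2n+1},
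\label{e:dens}\\
\lim_{t\to0^+}\int_X\phi\,\STr K_m(t,x)\,dv_X
=\frac1{2\pi}\sum_{\mathcal F}\int_M\phi\,\hat I_{\tau,M}\wedge\omega_0,
\qquad\phi\in C^\infty(X).\label{e:lim}
\end{gather}
If the metric is CR K\"ahler and the Chern connections are used, then
$\hat I_{\tau,M}=I_{\tau,M}$. In all cases
\begin{equation}\label{e:ind}
\sum_{j=0}^n(-1)^j\dim H^j_{b,m}(X,E)
=\frac1{2\pi}\sum_{\mathcal F}\int_MI_{\tau,M}\wedge\omega_0 .
\end{equation}
\end{thm}

Formula \eqref{e:ind} is Kawasaki's theorem \cite{Ka} written on $X$. The terms with
$M\ne X$ are missing from \cite[Theorem 1.10, Corollary 1.13]{CHT}, and they cannot
be dropped: see d) in Section~\ref{s:ex}. In the non-K\"ahler case we obtain the
$\hat A$-representative of the Todd class in \eqref{e:dens}, and we make no claim
about the pointwise representative used in \cite{CHT}.

The authors of \cite{CHT} point out a flaw in that paper in \cite{CHT24}, where they
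prove an index formula with strata terms for $\C^*$ actions. So we claim no novelty
for Theorem~\ref{t:index}. Our numbering refers to the arXiv version of \cite{CHT},
and some of the corrections in Remark~\ref{r:compare} may also be known to them.

\subsubsection{Trace integrals}

\begin{thm}\label{t:trace}
As $t\to0^+$,
\begin{align*}
\int_X\Tr K_m\,dv_X&\sim\sum_{s\le n}t^{-s}\int_X\Tr(\Pi_1\alpha_s)\,dv_X
+\sum_{\mathcal F,\,M\ne X}\ \sum_{j\ge0}c_j(\tau,M)\,t^{-n+\frac{e_M}2+j},\\
\int_X\Tr a_s\,dv_X&\sim\int_X\Tr(\Pi_1\alpha_s)\,dv_X
+\sum_{\mathcal F,\,M\ne X}\ \sum_{j\ge0}q_{s,j}(\tau,M)\,t^{\frac{e_M}2+j}.
\end{align*}
Only integral powers of $t$ occur. The leading corrections are
\[
q_{s,0}(\tau,M)=\frac{(2\pi)^{e_M/2}}{\det_\R(1-dg_\tau|_{\mathcal N})}
\int_M\Tr(\gamma_\tau\alpha_s)\,dv_M,\qquad c_0(\tau,M)=q_{n,0}(\tau,M).
\]
\end{thm}

This has the form of \cite[Theorem 1.14]{CHT}. The constants differ, notably
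because ours include the action of $\gamma_\tau$ on the fiber.

\subsection{An example}\label{s:ex}
Let $\Lambda\subset\C$ be a lattice, and let $X$ be the quotient of
$\C/\Lambda\times\R/2\pi\Z$ by the free involution
$(z,\vartheta)\mapsto(-z,\vartheta+\pi)$. Take $T^{1,0}X=\C\,\partial_z$,
$T=\partial_\vartheta$, the flat metric, trivial $E$, and $A=0$. Then $X$ is CR
K\"ahler, $n=1$, $p_1=1$ and $p_2=2$. The stratum $X_2$ consists of the four circles
$2z\in\Lambda$.

The $(0,q)$ forms in $\Omega_m$ are $e^{-im\vartheta}\varphi(z)(d\bar z)^q$ with
$\varphi(-z)=(-1)^{m+q}\varphi(z)$. The Kohn Laplacian acts on $\varphi$ as half the
flat Laplacian. Hence, in degree $q$,
\[
tK_m(t,z)=\frac1{4\pi^2}\sum_{\lambda\in\Lambda}
\Big(e^{-|\lambda|^2/2t}+(-1)^{m+q}e^{-|2z-\lambda|^2/2t}\Big).
\]
The following applies to any choice of bounded coefficients $a_s$ in a $C^\infty$
expansion of $K_m$.

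\smallskip
a) Let $m$ be odd, $q=1$ and $z=0$. Then $a_1$ and $tK_m$ both tend to $1/2\pi^2$,
while \eqref{e:scalar} vanishes. So $\Pi_2$ cannot be replaced by
\eqref{e:scalar}.

b) Let $m=q=0$ and $P_2=\partial^2/\partial(\mathrm{Re}\,z)^2$. At $z=0$ we have
$P_2(tK_m)=-1/(\pi^2t)+O(t^\infty)$. Since $\hat d_2>0$, estimate \eqref{e:main} for
this normal derivative would bound every $P_2a_s$ there, and hence $P_2(tK_m)$.

c) Let $m=q=0$. Suppose \eqref{e:main} held for all $t>0$ on both strata, for
$P_2=T^2$ and for $P_2=T^2+1$. Subtracting, we find that the continuous functions
$a_1(t,\cdot)$ converge uniformly as $t\to\infty$. The limit would be $1/4\pi^2$ on
$X_1$ and $1/2\pi^2$ on $X_2$, which is impossible.

d) The supertrace $\STr K_m$ is of size $1/t$ along $X_2$, and the Euler
characteristic is $(-1)^m$. All curvatures vanish, so the integral over $X$ in
\eqref{e:ind} is zero. Each of the four circles contributes $(-1)^m/4$.

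\subsection{The idea of the proof}
Up to $O(t^\infty)$, $t^nK_m(t,x)$ is the integral $S(t,x)$ of a Gaussian in
$d(x,g_\theta x)$ over $\theta\in S^1$. Orbits are geodesics, so the part $N(t,x)$
coming from $|\theta|\le\zeta$ has an ordinary expansion on all of $X$. Its leading
term is invertible. The quotient $W=SN^{-1}$ is bounded, and on $Y_r$ it equals
$\Pi_r$ up to a Gaussian, by periodicity in $\theta$. The coefficients of the
theorem are then $a_s=W\alpha_s$.

\bigskip
\begin{center}\large Part I: Preparatory foundations\end{center}

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and the classical expansion}
Using fixed connections, we put $|u|_\ell=\sum_{j\le\ell}|\nabla^ju|$ pointwise. The
symbol $O(t^\infty)$ refers to every $C^\ell$ norm. The only heat kernel result used
for Theorem~\ref{t:main} is the Minakshisundaram--Pleijel expansion.

\begin{thm}[{\cite[Theorem 2.30]{BGV}}]\label{t:MP}
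Let $L$ be a second order operator with principal symbol $\frac12|\xi|^2\Id$ on a
vector bundle over a closed Riemannian manifold of dimension $\nu$ and injectivity
radius $\rho$. There are smooth kernels $u_j(y,x)$, supported in
$d(y,x)\le\rho/2$, with $u_0(x,x)=\Id$, such that for $J>\nu/2$
\[
\Big\|e^{-tL}(y,x)-(2\pi t)^{-\nu/2}e^{-d(y,x)^2/2t}\sum_{j=0}^Jt^ju_j(y,x)
\Big\|_{C^\ell}=O(t^{J-\nu/2-\ell/2}).
\]
Near the diagonal the $u_j$ are determined locally by $L$.
\end{thm}

By Borel's lemma there is a kernel $u(t,y,x)$, smooth for $0\le t\le1$ and supported
in $d(y,x)\le\rho/2$, whose Taylor series at $t=0$ is $\sum t^ju_j$. Then
\begin{equation}\label{e:MP}
e^{-tL}(y,x)=(2\pi t)^{-\nu/2}e^{-d(y,x)^2/2t}u(t,y,x)+O(t^\infty).
\end{equation}

\subsection{The heat kernel as an average}
The operators $(U_\theta w)(x)=\gamma_\theta(x)w(g_\theta x)$ form a unitary group
with generator $T_m=T+im$. We have $\Omega_m=\ker T_m$, and the orthogonal
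projection onto it is $Q_m=\frac1{2\pi}\int_0^{2\pi}U_\theta\,d\theta$. Put
\[
L=\tB_b-\tfrac12T_m^2 .
\]
The principal symbol of $\tB_b$ is $|\xi^{0,1}|^2=\frac12(|\xi|^2-\xi(T)^2)$, so that
of $L$ is $\frac12|\xi|^2$. Moreover $L$ is self-adjoint, commutes with $U_\theta$,
and equals $\tB_{b,m}$ on $\Omega_m$. Hence $\tB_{b,m}$ has an orthonormal basis of
smooth eigensections, and
\begin{equation}\label{e:av}
e^{-t\tB_{b,m}}=Q_me^{-tL}=\frac1{2\pi}\int_0^{2\pi}U_\theta e^{-tL}\,d\theta .
\end{equation}
With $u$ as in \eqref{e:MP}, put
\[
f(\theta,x)=d(x,g_\theta x),\qquad
v(t,\theta,x)=\gamma_\theta(x)\,u(t,g_\theta x,x)\in\End F_x,
\]
\[
G(t,\theta,x)=(2\pi)^{-n-1}(2\pi t)^{-1/2}e^{-f(\theta,x)^2/2t}\,v(t,\theta,x).
\]
The function $f^2$ is smooth near the support of $v$. By \eqref{e:MP} and
\eqref{e:av},
\begin{equation}\label{e:S}
t^nK_m(t,x)=S(t,x)+O(t^\infty),\qquad S(t,x):=\int_0^{2\pi}G(t,\theta,x)\,d\theta .
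\end{equation}
Since $\gamma_{\tau+\theta}(x)=\gamma_\tau(x)\gamma_\theta(g_\tau x)$, we also have
\begin{equation}\label{e:per}
G(t,\tau+\theta,x)=\gamma_\tau(x)\,G(t,\theta,x)\qquad\text{if }g_\tau x=x .
\end{equation}

\bigskip
\begin{center}\large Part II: Proofs of main theorems\end{center}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

As $T$ is a Killing field of unit length,
$\langle\nabla_TT,Z\rangle=-\langle\nabla_ZT,T\rangle=0$ for every vector $Z$. So the
orbits are unit speed geodesics, and
\begin{equation}\label{e:geo}
d(g_\theta x,g_{\theta'}x)=|\theta-\theta'|\qquad\text{if }|\theta-\theta'|\le\rho .
\end{equation}

\begin{lem}\label{l:gauss}
For each $\ell$ there is a $C$ such that, for every interval $I$ of length at most
$2\pi$, all $x\in X$ and $0<t\le1$,
\[
\int_I|G(t,\theta,x)|_\ell\,d\theta\le
Ct^{-\ell/2}\exp\Big(-\frac1{8t}\inf_{\theta\in I}f(\theta,x)^2\Big).
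\]
\end{lem}

\begin{proof}
The function $f$ is $2$-Lipschitz in $x$, so $|\nabla_xf^2|\le4f$. Hence on the
support of $v$ a derivative of $e^{-f^2/2t}$ of order at most $\ell$ is bounded by
$Ct^{-\ell/2}(1+f/\sqrt t)^\ell e^{-f^2/2t}$. This gives
\[
|G|_\ell\le Ct^{-(\ell+1)/2}e^{-f^2/4t}.
\]
It remains to show that $\int_0^{2\pi}e^{-f^2/8t}d\theta\le C\sqrt t$ uniformly in
$x$. Cut $[0,2\pi]$ into a fixed number of closed intervals of length at most
$\rho$. On one of them let $f(\cdot,x)$ take its minimum at $\theta_0$. By
\eqref{e:geo} and the triangle inequality,
\[
|\theta-\theta_0|=d(g_\theta x,g_{\theta_0}x)\le f(\theta,x)+f(\theta_0,x)
\le2f(\theta,x).
\]
So this interval contributes at most
$\int_\R e^{-\sigma^2/32t}d\sigma=\sqrt{32\pi t}$.
\end{proof}

\begin{lem}\label{l:near}
Put $N(t,x)=\int_{-\zeta}^{\zeta}G(t,\theta,x)\,d\theta$. There are
$\alpha_s\in C^\infty(X,\End F)$, with $\alpha_n=(2\pi)^{-n-1}\Id$, such that for all
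$J$ and $\ell$
\[
\Big\|N(t,\cdot)-\sum_{j=0}^Jt^j\alpha_{n-j}\Big\|_{C^\ell(X)}=O(t^{J+1}).
\]
\end{lem}

\begin{proof}
Let $\delta=\min(\rho,\zeta)$. Every period exceeds $\zeta$, so $f$ has a positive
lower bound on the compact set $\{\delta\le|\theta|\le\zeta\}\times X$. By
Lemma~\ref{l:gauss} this range contributes $O(t^\infty)$. For $|\theta|\le\delta$ we
have $f=|\theta|$ by \eqref{e:geo}. Thus
\[
N(t,x)=(2\pi)^{-n-1}\int_{-\delta}^{\delta}
\frac{e^{-\theta^2/2t}}{\sqrt{2\pi t}}\,v(t,\theta,x)\,d\theta+O(t^\infty),
\]
and the Gaussian does not depend on $x$. Expand $v$ at $(t,\theta)=(0,0)$, with
remainder $O(t^{J+1}+\theta^{2J+2})$ in $C^\ell(X)$. Odd powers of $\theta$ integrate
to zero, and $\theta^{2b}$ gives $\frac{(2b)!}{2^bb!}t^b+O(t^\infty)$. The lemma
follows, with
\[
\alpha_{n-j}(x)=(2\pi)^{-n-1}\sum_{a+b=j}
\frac{\partial_t^a\partial_\theta^{2b}v(0,0,x)}{a!\,b!\,2^b}.\qedhere
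\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:near} there is a $t_0\in(0,1]$ such that $N$ is invertible for
$t\le t_0$, with $N^{-1}$ bounded in every $C^\ell(X)$. For these $t$ put
\begin{equation}\label{e:factor}
W=SN^{-1},\qquad a_s=W\alpha_s,\qquad\text{so that}\quad t^nK_m=WN+O(t^\infty).
\end{equation}
Lemma~\ref{l:gauss} gives $\|W\|_{C^\ell}\le Ct^{-\ell/2}$, and hence the same bound
for $a_s$. By Lemma~\ref{l:near},
\[
t^nK_m-\sum_{j=0}^Jt^ja_{n-j}=W\Big(N-\sum_{j=0}^Jt^j\alpha_{n-j}\Big)+O(t^\infty)
\]
is $O(t^{J+1-\ell/2})$ in $C^\ell(X)$. This is i).

For ii), define on all of $X$
\[
R_r(t,x)=\int_\zeta^{2\pi/p_r-\zeta}G(t,\theta,x)\,d\theta .
\]
By Lemma~\ref{l:gauss}, $|R_r|_\ell\le Ct^{-\ell/2}e^{-\hat d_r^2/8t}$. The circle is
the union of $p_r$ translates of $[-\zeta,2\pi/p_r-\zeta]$. So on $Y_r$,
\eqref{e:per} gives $S=\Pi_r(N+R_r)$, that is,
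\[
a_s-\Pi_r\alpha_s=\Pi_r\,R_r\,N^{-1}\alpha_s\qquad\text{on }Y_r .
\]
The factors other than $R_r$ are bounded together with their derivatives along
$Y_r$. So \eqref{e:main} follows from the Leibniz rule.

Finally we extend $a_s$ to all $t>0$. Replace $W$ by $\kappa W+(1-\kappa)\Pi_1$,
where $\kappa(t)$ is smooth, equals $1$ for $t\le t_0/2$, and vanishes for
$t\ge t_0$. On $[t_0/2,1]$ the estimates hold by compactness, since $\hat d_r$ is
bounded. For $t\ge1$ we have $a_s=\Pi_1\alpha_s$. Hence $a_s$ is bounded, and the
left side of \eqref{e:main} is zero if $r=1$. If $\ell=0$, the left side is bounded
and the Gaussian is bounded below.
\end{proof}

\section{Proof of Theorem~\ref{t:index}}\label{s:index}

We compare \eqref{e:av} with the heat kernel of a slice, and then apply the
classical local Lefschetz theorem. That theorem is used in the same way in
\cite{CHT24}.

\subsection{Reduction to a slice}
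Fix $x_0\in X$, with isotropy group $\Gamma\subset\R/2\pi\Z$. Let $V$ be the image
under $\exp_{x_0}$ of a small ball in $H_{x_0}X$. It is $\Gamma$-invariant, and
$(z,\vartheta)\mapsto g_\vartheta z$ is a chart on $V\times(-\epsilon,\epsilon)$ for
some $0<\epsilon<\zeta$. Projection along $T$ identifies $TV$ with $HX|_V$ and makes
$V$ a Hermitian complex manifold. We have $dv_X=dv_V\,d\vartheta$ and
$\omega_0=d\vartheta+\beta$, where $\beta=\omega_0|_V$.

Trivialize $F$ along the orbits by $\gamma_\vartheta$. Then
$T_m=\partial_\vartheta$, and invariant operators have coefficients independent of
$\vartheta$. So in the chart
\begin{equation}\label{e:slice}
L=\Box_V+BT_m,
\end{equation}
where $B$ has order one and $\Box_V$ is an operator on $V$ with principal symbol
$\frac12|\xi|^2$. Extend $\Box_V$ from a neighborhood of $x_0$ to a self-adjoint
operator $P$ of the same type on a closed manifold.

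\begin{lem}\label{l:slice}
For $z\in V$ near $x_0$, modulo $O(t^\infty)$,
\[
K_m(t,z)=\frac1{2\pi}\sum_{\tau\in\Gamma}\gamma_\tau(z)\,e^{-tP}(g_\tau z,z),
\qquad t^{-n}N(t,z)=\frac1{2\pi}e^{-tP}(z,z).
\]
\end{lem}

\begin{proof}
Take an even $\chi\in C_0^\infty(-\epsilon,\epsilon)$ equal to $1$ near $0$, and put
$k_t=\int\chi(\sigma)U_\sigma e^{-tL}d\sigma$. Then $(\partial_t+L)k_t=0$ and
$T_mk_t=-\int\chi'(\sigma)U_\sigma e^{-tL}d\sigma$. On the support of $\chi'$ we have
$g_\sigma x_0\ne x_0$, so the kernel of $T_mk_t$ is $O(t^\infty)$ near $(x_0,x_0)$.
By \eqref{e:slice}, for $z,w\in V$ near $x_0$,
\[
(\partial_t+P_z)k_t(z,w)=O(t^\infty).
\]
Off the diagonal of $V\times V$ the kernel $k_t(z,w)$ is locally $O(t^\infty)$,
because $g_\sigma z=w$ with $|\sigma|<\epsilon$ forces $z=w$. For
$\varphi\in C_0^\infty(V,F)$ put
$\hat\varphi(w,\vartheta)=\chi(\vartheta)\varphi(w)$. As $U_\sigma$ commutes with
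$L$,
\[
\int_Vk_t(z,w)\varphi(w)\,dv_V(w)=(e^{-tL}\hat\varphi)(z)\longrightarrow\varphi(z)
\qquad(t\to0^+).
\]
Let $\psi$ be a cut-off function with small support, equal to $1$ near $x_0$. For
$w$ close to $x_0$, the kernel $\psi(z)k_t(z,w)$ therefore solves the heat equation
of $P$ up to $O(t^\infty)$, with initial value $\delta_w$. Duhamel's formula gives
$k_t(z,w)=e^{-tP}(z,w)+O(t^\infty)$ near $(x_0,x_0)$.

For $z$ near $x_0$, only the angles near $\Gamma$ contribute to \eqref{e:av}, modulo
$O(t^\infty)$. Those near $\tau$ give $\frac1{2\pi}\gamma_\tau(z)k_t(g_\tau z,z)$.
The term $\tau=0$ is $t^{-n}N$.
\end{proof}

In particular the $2\pi\alpha_s$ are the heat coefficients of $\Box_V$, so our
$\alpha_s$ are those of \cite{CHT}.

\subsection{The local density}
The CR $\mathrm{Spin}^c$ Dirac operator \cite[Definitions 4.1 and 4.3]{CHT} is given
by the following choice of $A$. On sections independent of $\vartheta$, $\tD$ acts
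as $2^{-1/2}$ times the $\mathrm{Spin}^c$ Dirac operator of $V$, twisted by $E$ and
by the trivial line bundle with connection $d+im\beta$. This line bundle has first
Chern form $-m\,d\omega_0/2\pi$. The operator $\tD$ is odd and self-adjoint.

We use the local Lefschetz theorem (\cite[Theorems 4.1, 6.11 and 6.16]{BGV}; see
\cite{Du} for the $\mathrm{Spin}^c$ case) in the following form.

\begin{quote}
Let $p_t$ be the heat kernel of the square of a twisted $\mathrm{Spin}^c$ Dirac
operator on a Hermitian manifold $V$. Let $h$ be an automorphism of the data of
finite order, acting on the fibers by $\gamma$. As $t\to0^+$,
$\STr(\gamma p_t(hz,z))\,dv_V$ converges, as a distribution, to the top degree part
of the Atiyah--Segal--Singer form on the fixed point set of $h$. For the identity
the convergence is pointwise.
\end{quote}

This is a statement about the local coefficients $u_j$ of Theorem~\ref{t:MP}, so it
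applies to $e^{-tP}$ near $x_0$.

The Atiyah--Segal--Singer form is the Chern--Weil form of the $\mathrm{Spin}^c$
connection given by the Levi-Civita connection of $V$ and the Chern connection of
$\det T^{1,0}V$. These do not depend on the slice, so they define a basic form
$\hat I_{\tau,M}$ on $M$. A Hermitian connection on $T^{1,0}V$ is another
$\mathrm{Spin}^c$ connection, and its Chern--Weil form is $I_{\tau,M}$. The segment
between the two connections consists of rigid connections, so the transgression
form is basic. In the K\"ahler case the first connection is the Chern connection.

\begin{proof}[Proof of Theorem~\ref{t:index}]
The second formula of Lemma~\ref{l:slice} and the case $h=\mathrm{id}$ give
\eqref{e:dens}. By a partition of unity it suffices to prove \eqref{e:lim} for
$\phi$ supported near $x_0$. The function $\STr K_m$ is invariant, so
\[
\int_X\phi\,\STr K_m\,dv_X=\int_V\Big(\int\phi\,d\vartheta\Big)\STr K_m\,dv_V .
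\]
Now \eqref{e:lim} follows from the first formula of Lemma~\ref{l:slice} and the
Lefschetz theorem for $h=g_\tau$, $\tau\in\Gamma$.

On $\Omega_m$ we have $\tD^2=L$, which is elliptic. Hence $\tD$ is Fredholm from the
$m$-th component of the Sobolev space $H^1$ to that of $L^2$. It pairs the even and
odd eigenspaces of nonzero eigenvalues, so its graded index is
$\int_X\STr K_m\,dv_X$ for every $t$. Deleting the compact operator $A$ does not
change the index. For $A=0$ the Green operator of $L$ preserves $\Omega_m$ and gives
the Hodge decomposition, so the index is the left side of \eqref{e:ind}.

Take $\phi=1$ in \eqref{e:lim}. For a basic form $\eta$ we have
$\int_Md\eta\wedge\omega_0=\pm\int_M\eta\wedge d\omega_0=0$, because a basic form of
top degree vanishes. So $\hat I_{\tau,M}$ may be replaced by $I_{\tau,M}$, which
proves \eqref{e:ind}.
\end{proof}

\section{Trace integrals and proof of Theorem~\ref{t:trace}}\label{s:trace}

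We apply Laplace's method on $S^1\times X$, following Donnelly \cite{Do} and
Br\"uning--Heintze \cite{BH84}. The zero set $Z$ of $f$ is the disjoint union of the
manifolds $\{\tau\}\times M$, $(\tau,M)\in\mathcal F$.

Let $y\in M$ and $w\in\mathcal N_y$. The point
$g_{\tau+\sigma}\exp_yw=g_\sigma\exp_y(dg_\tau w)$ has normal coordinates
$dg_\tau w+\sigma T$ at $y$, up to second order terms. Since $T\perp\mathcal N_y$,
\begin{equation}\label{e:MB}
f(\tau+\sigma,\exp_yw)^2=\sigma^2+|(1-dg_\tau)w|^2+O(|\sigma|^3+|w|^3).
\end{equation}
The quadratic part is positive definite, since $dg_\tau$ fixes no nonzero normal
vector.

\begin{proof}[Proof of Theorem~\ref{t:trace}]
By \eqref{e:S} and \eqref{e:factor} we must expand
\[
\int_X\int_0^{2\pi}\Tr(GB)\,d\theta\,dv_X\qquad
\text{for }B=\Id\ \text{ and }\ B=N^{-1}\alpha_s .
\]
In both cases $B\sim\sum t^jB_j$ in $C^\infty(X)$, with $B_0=\Id$ and
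$B_0=(2\pi)^{n+1}\alpha_s$ respectively. The complement of a neighborhood of $Z$
contributes $O(t^\infty)$. By \eqref{e:per}, the components with $M=X$ together
contribute $\int_X\Tr(\Pi_1NB)\,dv_X$. This gives the first term on the right of each
formula.

Near any other component, replace $(\sigma,w)$ by $\sqrt t\,(\sigma,w)$ and expand in
$\sqrt t$, using \eqref{e:MB}. The Jacobian $t^{(1+e_M)/2}$ and the factor $t^{-1/2}$
in $G$ leave $t^{e_M/2}$. An odd power of $\sqrt t$ in the expansion multiplies an
odd polynomial in $(\sigma,w)$, whose Gaussian integral is zero. So we get
$t^{e_M/2}$ times a power series in $t$. Since $v(0,\tau,y)=\gamma_\tau(y)$, its
constant term is
\[
\frac{(2\pi)^{-n-1+e_M/2}}{\det_\R(1-dg_\tau|_{\mathcal N})}
\int_M\Tr(\gamma_\tau B_0)\,dv_M .\qedhere
\]
\end{proof}

\begin{prop}\label{p:dist}
For $r<k$ there is a $c>0$ such that $\hat d_r(x)\ge c\,d(x,X^r_\sing)$ on $X$. If
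$\zeta\le2\pi/p_r-2\pi/p_{r+1}$, as in \cite{CHT}, then also
$\hat d_r(x)\le2\,d(x,X^r_\sing)$.
\end{prop}

\begin{proof}
By \eqref{e:MB} and compactness, $f\ge c_1\,\mathrm{dist}(\cdot,Z)$ on
$S^1\times X$. Let $\zeta\le\theta\le2\pi/p_r-\zeta$ and $(\tau,y)\in Z$. If
$|\theta-\tau|<\zeta$, then $0<\tau<2\pi/p_r$, and so $y\in X^r_\sing$. Hence
\[
f(\theta,x)\ge c_1\min\{\zeta,\ d(x,X^r_\sing)\}.
\]
As $X$ has finite diameter, this proves the first claim. For the second, the period
$\theta$ of a point $y\in X^r_\sing$ lies in $[\zeta,2\pi/p_r-\zeta]$, and
$d(x,g_\theta x)\le d(x,y)+d(g_\theta y,g_\theta x)=2\,d(x,y)$.
\end{proof}

\end{document}
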